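\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\dd}{\mathrm d}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\TN}{\mathbb T^N}
\newcommand{\one}{\mathbf 1}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\llbracket #1\rrbracket}
\allowdisplaybreaks

\begin{document}
\title{The sharp H\"older threshold for the obstacle problem of first-order
stochastic conservation laws, and large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}
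\maketitle

\begin{abstract}
We determine the H\"older regularity of the obstacle that guarantees uniqueness
of kinetic solutions to reflected stochastic scalar conservation laws. Liu and
Zhang constructed solutions for continuous obstacles, proved uniqueness for
obstacles of class $C^2$ in space, and asked whether less regularity suffices.
We prove uniqueness, $L^1$-contraction and continuity of paths for continuous
obstacles that are $\frac12$-H\"older in space, the endpoint included. This
exponent is optimal: for every $\alpha<\frac12$ there is an $\alpha$-H\"older
obstacle for which the inviscid Burgers equation has a continuum of kinetic
solutions with zero initial datum. For $\frac12$-H\"older obstacles we also prove
the Freidlin--Wentzell large deviation principle in $C([0,T];L^p(\TN))$ for all
finite $p$. It was known for $C^2$ obstacles in $L^1(0,T;L^1(\TN))$.
\end{abstract}

\tableofcontents

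\section{Introduction}

This paper concerns the lower obstacle problem
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
\dd u+\Div A(u)\,\dd t&=\Phi(u)\,\dd W+\dd\nu&&\text{in }Q_T=\TN\times(0,T],\\
u&\geq\psi&&\text{a.e. in }Q_T,\\
u(0)&=u^0,
\end{aligned}
\right.
\end{equation}
on the torus $\TN=\R^N/\mathbb Z^N$. The data are a flux $A$, a noise coefficient
$\Phi$, a cylindrical Wiener process $W$, a continuous obstacle $\psi$ and a
bounded function $u^0\geq\psi(\cdot,0)$. One looks for $u$ together with a
nonnegative reflection measure $\nu$. Our question is how regular $\psi$ must be
for this pair to be unique.

Without an obstacle, the kinetic formulation is due to Lions, Perthame and Tadmor
\cite{LPT}. Its stochastic theory was developed by Debussche and Vovelle
\cite{DV} and by Dotti and Vovelle \cite{DoV}. Deterministic first-order obstacle
problems were treated, in other formulations, by Barth\'elemy \cite{Bar} and
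L\'evi \cite{Levi}. Biswas, Tahraoui and Vallet \cite{BTV} solved the stochastic
problem under a compatibility condition between obstacle and noise, which gives
$\nu$ a density.

The closest work is that of Liu and Zhang \cite{LZ}. Following the barrier
substitution of \cite{DL,LZDK}, they allow $\nu$ to be singular and require
$f=\one_{u>\xi}$ to satisfy
\begin{equation}\label{eq:kin}
(\partial_t+a(\xi)\cdot\nabla_x)f=\delta_{\xi=u}\Phi(u)\dot W+\partial_\xi q
-\tfrac12\partial_\xi\big(G^2\delta_{\xi=u}\big)+\delta_{\xi=\psi}\,\nu,
\qquad q\geq0,
\end{equation}
where $a=A'$ and $G^2$ is the local variance of the noise. They prove existence
for continuous $\psi$ and uniqueness for $\psi\in C([0,T];C^2(\TN))$. In
\cite[Remark 4.13]{LZ} they ask whether uniqueness survives under weaker spatial
regularity. For the diffusive Dean--Kawasaki equation continuity of the obstacle
is enough \cite{LZDK}, so one might expect the same here. Our first two results
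show that the first-order problem has a threshold instead. Hypothesis (H1) below
is the assumption of \cite{LZ} on $A$ and $\Phi$.

\begin{thm}[Well-posedness; cf.\ Theorem \ref{thm:uniq}]\label{thm:A}
Assume \textbf{Hypothesis (H1)}. Let $\psi$ be continuous with
$\sup_t\|\psi(\cdot,t)\|_{C^{1/2}(\TN)}<\infty$. For every bounded
$u^0\geq\psi(\cdot,0)$, problem \eqref{eq:main} has exactly one kinetic solution
$(u,\nu)$. It has a representative with paths in $C([0,T];L^p(\TN))$ for all
$p<\infty$, and any two solutions satisfy
\[
\E\|u_1(t)-u_2(t)\|_{L^1(\TN)}\leq\|u_1^0-u_2^0\|_{L^1(\TN)},\qquad t\in[0,T].
\]
\end{thm}

\begin{thm}[Sharpness; cf.\ Section \ref{sec:non}]\label{thm:B}
Let $N\geq1$, $T>0$, $A(\xi)=(\xi^2/2,0,\dots,0)$, $\Phi=0$ and $u^0=0$. For every
$\alpha\in(0,\frac12)$ there are an obstacle $\psi\in C^\alpha(\TN\times[0,T])$
with $\psi(\cdot,0)=0$, a nonzero measure $\nu$ and a number $r>0$ with the
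following property. For each $s\in[1,1+r]$, problem \eqref{eq:main} has a bounded
kinetic solution $(u^s,s\nu)$, and the functions $u^s$ are pairwise distinct.
\end{thm}

Thus uniqueness holds throughout the class (H1) for $\alpha$-H\"older obstacles if
and only if $\alpha\geq\frac12$. The counterexample has $\Phi=0$, which (H1)
allows. We do not decide whether a particular nondegenerate noise can lower the
threshold. The existence assertion in Theorem \ref{thm:A} is taken from \cite{LZ}.

We outline the proofs. Double the variables at scale $\gamma$ in $x$ and at scale
$\delta$ in $\xi$. The flux error is usually bounded by $\delta/\gamma$. For an
even mollifier it is in fact of order $\delta^2/\gamma$, a quadratic gain of the
same kind as in the commutator estimate of \cite{CET}. The reflection error is of
order $\gamma^\alpha/\delta$, so this already settles $\alpha>\frac12$. At the
endpoint we take $\delta=K\sqrt\gamma$, and neither bound tends to zero. However,
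the first limiting error is $K^2$ times an absolutely continuous measure, while
the second is $K^{-1}$ times a singular measure. Choosing $K$ locally, path by
path, removes both.

For Theorem \ref{thm:B} we construct a Cantor-like source $\nu$ such that the
solutions of the Burgers equation with sources $s\nu$ agree where the source acts.
The additional mass only moves shocks lying elsewhere, and the common values
define the obstacle. From one generation to the next, velocities shrink by a
factor of order $J$ and lengths by a factor of order $J^2$, with $J$ arbitrarily
large. We follow Lax--Oleinik minimizers, as is customary for kicked Burgers
equations \cite{BK}. The exponent $\frac12$ is also the regularity of continuous
solutions of the Burgers equation with a bounded source; see \cite{ACCM} and its
references.

Our last result concerns the solution $u^\varepsilon$ of \eqref{eq:main} with
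$\Phi$ replaced by $\sqrt\varepsilon\,\Phi$. A large deviation principle in
$L^1(0,T;L^1(\TN))$ was proved by Dong, Wu, Zhang and Zhang \cite{DWZZ} without an
obstacle, and in \cite[Theorem 5.5]{LZ} for $C^2$ obstacles.

\begin{thm}[Large deviations; cf.\ Section \ref{sec:ldp}]\label{thm:C}
Under the assumptions of Theorem \ref{thm:A}, for each $1\leq p<\infty$ the family
$(u^\varepsilon)$ satisfies the large deviation principle on $C([0,T];L^p(\TN))$,
with speed $1/\varepsilon$ and the good rate function \eqref{eq:rate}.
\end{thm}

We use the weak convergence method \cite{BD} in the form given by Matoussi, Sabbagh
and Zhang \cite{MSZ}. Since our uniqueness theorem covers measure-valued solutions,
both conditions of that method follow from one deterministic compactness lemma.

Section \ref{sec:pre} contains the hypotheses and the notions of solution.
Uniqueness is proved in Section \ref{sec:uniq}, the counterexample is built in
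Section \ref{sec:non}, and large deviations are treated in Section \ref{sec:ldp}.

\section{Preliminaries}\label{sec:pre}

Write $W=\sum_k\beta_ke_k$, where $(e_k)$ is an orthonormal basis of a Hilbert space
$U$ and the $\beta_k$ are independent Brownian motions. We use their augmented
filtration. Let
\[
S_M=\Big\{h\in L^2(0,T;U):\int_0^T|h|_U^2\,\dd t\leq M\Big\},
\]
with the weak topology, and let $\mathcal A_M$ be the set of predictable processes
with paths in $S_M$. The pairing $\langle\cdot,\cdot\rangle$ is integration over
$\TN\times\R$.

\subsection{Hypotheses}

\begin{description}
\item[Hypothesis (H1)] $A\in C^2(\R;\R^N)$, and for some $p_0>1$ the function $a=A'$
satisfies
\[
|a(\xi)-a(\zeta)|\leq C(1+|\xi|^{p_0-1}+|\zeta|^{p_0-1})|\xi-\zeta|.
\]
Moreover $\Phi(\xi)e_k=g_k(\cdot,\xi)$, where $g=\sum_kg_ke_k$ satisfies
\[
G^2(x,\xi):=|g(x,\xi)|_U^2\leq D_0(1+\xi^2),\qquad
|g(x,\xi)-g(y,\zeta)|_U^2\leq D_0(|x-y|^2+|\xi-\zeta|^2).
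\]
\item[Hypothesis (H2)] $\psi\in C(\TN\times[0,T])$, $u^0\in L^\infty(\TN)$ and
$u^0\geq\psi(\cdot,0)$ a.e.
\item[Hypothesis (H3)] $|\psi(x,t)-\psi(y,t)|\leq C|x-y|^{1/2}$ for all $x,y,t$.
\end{description}
Hypotheses (H1) and (H2) are always assumed.

\subsection{Definition of kinetic solution}

\begin{defn}[{\cite[Definition 2.2]{LZ}}]\label{def:kin}
A \emph{kinetic solution} of \eqref{eq:main} is a pair $(u,\nu)$ such that:
\begin{enumerate}
\item $u$ is a predictable $L^1$-valued process, $u\geq\psi$ a.e., and
$\E\operatorname{ess\,sup}_t\|u(t)\|_{L^p}^p<\infty$ for all $p<\infty$;
\item $\nu$ is a nonnegative predictable Radon measure on $\TN\times[0,T)$ with
finite expected mass;
\item $\tau^{-1}\int_0^\tau\|u(t)-u^0\|_{L^1}\,\dd t\to0$ almost surely as
$\tau\downarrow0$;
\item there is a predictable, almost surely finite measure $q\geq0$, with
$\E\,q(\{|\xi|\geq R\})\to0$ as $R\to\infty$, such that \eqref{eq:kin} holds with
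initial value $f^0=\one_{u^0>\xi}$ against test functions in
$C_c^1(\TN\times[0,T)\times\R)$.
\end{enumerate}
\end{defn}

\begin{thm}[{\cite[Theorem 4.10]{LZ}}]\label{thm:ex}
Under \textbf{Hypotheses (H1) and (H2)}, a kinetic solution exists.
\end{thm}

We prove uniqueness in a larger class, modelled on \cite{DV,DoV}. A \emph{kinetic
function} has the form $f(x,\xi)=\mu_x((\xi,\infty))$ for a measurable family of
probability measures $\mu_x$ on $\R$. For time-dependent $f$ we put
$\mu_t(\varphi)=\iint\varphi(x,\xi)\,\dd\mu_{x,t}(\xi)\,\dd x$.

\begin{defn}\label{def:gen}
Let $\varepsilon\in[0,1]$ and $h\in\mathcal A_M$. A \emph{generalized solution with
parameters $(\varepsilon,h)$} consists of an adapted, weak-$*$ c\`adl\`ag process
$(f(t))_{t\in[0,T]}$ of kinetic functions, and adapted, almost surely finite,
nonnegative measures $q$ on $\TN\times[0,T]\times\R$ and $\nu$ on $\TN\times[0,T]$,
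such that:
\begin{enumerate}
\item $\E\sup_t\mu_t(|\xi|^p)<\infty$ for all $p<\infty$;
\item almost surely, $f(t)\geq\one_{\psi(\cdot,t)>\xi}$ for all $t$;
\item for each $\varphi\in C_c^1(\TN\times\R)$, almost surely, for all $t$,
\begin{align}
\langle f(t)-f^0,\varphi\rangle
={}&\int_0^t\langle f,a\cdot\nabla_x\varphi\rangle\,\dd r
+\int_0^t\big(\mu_r(g\varphi),h\,\dd r+\sqrt\varepsilon\,\dd W\big)_U
+\frac\varepsilon2\int_0^t\mu_r(G^2\partial_\xi\varphi)\,\dd r\notag\\
&-\int_{\TN\times[0,t]\times\R}\partial_\xi\varphi\,\dd q
+\int_{\TN\times[0,t]}\varphi(x,\psi(x,r))\,\dd\nu.\label{eq:gen}
\end{align}
\end{enumerate}
We set $f(0-)=f^0$.
\end{defn}

By \cite[Proposition 2.3 and Remark 2.4]{LZ}, if $u$ is a kinetic solution, then
$\one_{u>\xi}$ has one-sided weak limits at all times, these are kinetic functions,
and the right limits satisfy \eqref{eq:gen} on $[0,T)$ with $(\varepsilon,h)=(1,0)$.
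At time $T$ we take the left limit and give $q$ and $\nu$ no mass. The moment bounds
and the constraint pass to weak limits, since $\psi$ is continuous. Hence every
kinetic solution is a generalized solution. For the same reason, the left limits
$f(t-)$ of a generalized solution are kinetic functions obeying the moment bounds
and the constraint.

Test functions need not have compact support in $\xi$. If $\varphi$ and its first
derivatives are bounded, multiply it by a cutoff $\theta(\xi/R)$ and let
$R\to\infty$, replacing $f$ by $f-\one_{0>\xi}$ in the transport term. The terms
containing $R^{-1}\theta'$ vanish because $q$ is finite and the moments are bounded.

\subsection{No time atoms of the reflection measure}

\begin{lem}\label{lem:atom}
For a generalized solution, almost surely $\nu(\TN\times\{t\})=0$ for all $t\in[0,T]$.
\end{lem}

\begin{proof}
Let $q_t,\nu_t$ be the restrictions of $q,\nu$ to time $t$. By \eqref{eq:gen} and
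separability, almost surely, for all $t$ and $\varphi$,
\begin{equation}\label{eq:jump}
\langle f(t)-f(t-),\varphi\rangle=-\int\partial_\xi\varphi\,\dd q_t
+\int\varphi(x,\psi(x,t))\,\dd\nu_t .
\end{equation}
Given $\delta>0$, choose a smooth $\tilde\psi$ with
$\psi(\cdot,t)\leq\tilde\psi\leq\psi(\cdot,t)+\delta$. Let $\varphi$ be a smooth
nonincreasing function of $\xi-\tilde\psi(x)$, equal to $1$ for $\xi\leq\tilde\psi$
and to $0$ for $\xi\geq\tilde\psi+\delta$. The right side of \eqref{eq:jump} is at
least $\nu_t(\TN)$. The left side is at most $2\delta$, because $f(t)=f(t-)=1$ below
the obstacle.
\end{proof}

\section{Uniqueness of kinetic solutions for \texorpdfstring{$\frac12$}{1/2}-H\"older obstacles}
\label{sec:uniq}

Let $\rho_\gamma$ and $\kappa_\delta$ be standard even, nonnegative mollifiers on
$\TN$ and $\R$, supported in balls of radii $\gamma$ and $\delta$. Put
$\sigma_\delta=|\cdot|*\kappa_\delta$. Then $\sigma_\delta'$ is odd and
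nondecreasing, $|\sigma_\delta'|\leq1$, and $\sigma_\delta''=2\kappa_\delta$. For
$u,v\in\R$ define
\begin{align*}
\chi_{u,v}(\xi,\zeta)&=\one_{\xi<u}\one_{\zeta>v}+\one_{\xi>u}\one_{\zeta<v},
\qquad Q(u,v)=\sgn(u-v)(A(u)-A(v)),\\
Q_\delta(u,v)&=\iint\chi_{u,v}(\xi,\zeta)\kappa_\delta(\xi-\zeta)a(\xi)\,\dd\xi\,\dd\zeta,\\
E_\delta(u,v)&=\iint\chi_{u,v}(\xi,\zeta)\kappa_\delta(\xi-\zeta)
(a(\xi)-a(\zeta))\,\dd\xi\,\dd\zeta .
\end{align*}

\begin{lem}\label{lem:flux}
For $\delta\leq1$,
\[
|E_\delta(u,v)|+\delta\,|Q_\delta(u,v)-Q(u,v)|\leq C\delta^2(1+|u|^{p_0}+|v|^{p_0}).
\]
\end{lem}

\begin{proof}
Let $Z$ be the set of $(\xi,\zeta)$ with $|\xi-\zeta|\leq\delta$ such that $u$ or $v$
lies between $\xi$ and $\zeta$. Its area is at most $2\delta^2$. On the rest of the
strip $|\xi-\zeta|\leq\delta$ we have
$\chi_{u,v}(\xi,\zeta)=\chi_{u,v}(\zeta,\xi)=\chi_{u,v}(\xi,\xi)$.

The kernel $\kappa_\delta(\xi-\zeta)(a(\xi)-a(\zeta))$ is antisymmetric, so only $Z$
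contributes to $E_\delta$. On $Z$ this kernel is bounded by
$C(1+|u|^{p_0}+|v|^{p_0})$. Since $Q(u,v)=\int\chi_{u,v}(\xi,\xi)a(\xi)\,\dd\xi$, only
$Z$ contributes to $Q_\delta-Q$, and there
$|\kappa_\delta a|\leq C\delta^{-1}(1+|u|^{p_0}+|v|^{p_0})$.
\end{proof}

Fix two generalized solutions $(f_i,q_i,\nu_i)$, $i=1,2$, with the same obstacle and
parameters, and with initial data $u_i^0$. Write
\[
\av{F}_{x,y,t}=\iint F(\xi,\zeta)\,\dd\mu^1_{x,t}(\xi)\,\dd\mu^2_{y,t}(\zeta).
\]
For $\phi\in C^\infty(\TN)$ set
\begin{align*}
R^\phi(t)&=\int\phi\,\av{|\xi-\zeta|}_{x,x,t}\,\dd x,\\
B^\phi(t)&=\int\phi\,\av{\sgn(\xi-\zeta)(g(x,\xi)-g(x,\zeta))}_{x,x,t}\,\dd x,\\
X^\phi(t)&=R^\phi(t)-\int_0^t\!\!\int\nabla\phi\cdot\av{Q}_{x,x,r}\,\dd x\,\dd r
-\int_0^t\big(B^\phi,h\,\dd r+\sqrt\varepsilon\,\dd W\big)_U .
\end{align*}
The symbols $R^\phi(t-)$ and $X^\phi(t-)$ denote these expressions with $f_i(t-)$ in
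place of $f_i(t)$. The increment $\Delta_I$ over an interval $I$ is defined
accordingly, for example $\Delta_{[s,t)}X=X(t-)-X(s-)$ and $\Delta_{(s,t]}X=X(t)-X(s)$.
It is additive in $I$.

For each $\omega$, let $\nu^\perp$ be the part of $\nu_1+\nu_2$ that is singular with
respect to $\dd x\,\dd t$. It is only used pathwise. Finally put
$\Gamma(x,t)=\av{1+|\xi|^{p_0}+|\zeta|^{p_0}}_{x,x,t}$.

\begin{prop}\label{prop:local}
Assume \textbf{Hypothesis (H3)}. There is a constant $C$ such that, for every smooth
$\phi\geq0$ and every $K>0$, almost surely, for all intervals $I\subset[0,T]$,
\[
\Delta_IX^\phi\leq\int_{\TN\times I}\phi\,\dd\pi_K,\qquad
\pi_K:=C\big(K^2\,\Gamma\,\dd x\,\dd t+K^{-1}\nu^\perp\big).
\]
\end{prop}

\begin{proof}
\textbf{Step 1: doubling.} Let $\bar f_i=1-f_i$ and
$\phi_\gamma(x,y)=\phi(x)\rho_\gamma(x-y)$. Consider
\[
R_\gamma(t)=\int(f_1\otimes\bar f_2+\bar f_1\otimes f_2)(t)\,
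\phi_\gamma\,\kappa_\delta(\xi-\zeta)
=\iint\phi_\gamma\,\av{\sigma_\delta(\xi-\zeta)}_{x,y,t}\,\dd x\,\dd y .
\]
As in \cite[Proposition 9]{DV} and \cite[Section 3]{LZ}, apply It\^o's product formula
to \eqref{eq:gen} for products of test functions, extend by density to compactly
supported kernels, and remove the cutoff in $\xi$. The differential of $f_1$ is then
tested against
\[
\varphi_1(x,\xi)=\iint\phi_\gamma(x,y)\,\sigma_\delta'(\xi-\zeta)\,
\dd\mu^2_{y,r}(\zeta)\,\dd y,
\]
and that of $f_2$ against
\[
\varphi_2(y,\zeta)=\iint\phi_\gamma(x,y)\,\sigma_\delta'(\zeta-\xi)\,
\dd\mu^1_{x,r-}(\xi)\,\dd x .
\]
Using $r$ in one factor and $r-$ in the other accounts for simultaneous jumps. Both
functions are nondecreasing in the kinetic variable, so $q_1$ and $q_2$ contribute
nonpositive terms. Combining the two It\^o corrections with the covariation gives
\begin{align}
\Delta_IR_\gamma\leq{}&
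\int_I\iint\rho_\gamma(x-y)\nabla\phi(x)\cdot\av{Q_\delta}_{x,y,r}
+\int_I\big(B_\gamma,h\,\dd r+\sqrt\varepsilon\,\dd W\big)_U\notag\\
&+I^{\rm flux}+I^{\rm quad}+I^\nu,\label{eq:double}
\end{align}
where Lebesgue measures are omitted and
\begin{align*}
B_\gamma(r)&=\iint\phi_\gamma\,
\av{\sigma_\delta'(\xi-\zeta)(g(x,\xi)-g(y,\zeta))}_{x,y,r},\\
I^{\rm flux}&=\int_I\iint\phi(x)\nabla\rho_\gamma(x-y)\cdot\av{E_\delta}_{x,y,r},\\
I^{\rm quad}&=\varepsilon\int_I\iint\phi_\gamma\,
\av{\kappa_\delta(\xi-\zeta)|g(x,\xi)-g(y,\zeta)|_U^2}_{x,y,r},\\
I^\nu&=\int_{\TN\times I}\varphi_1(x,\psi(x,r))\,\dd\nu_1
+\int_{\TN\times I}\varphi_2(y,\psi(y,r))\,\dd\nu_2 .
\end{align*}

\textbf{Step 2: the errors.} Take $\delta=K\sqrt\gamma$ and let $\gamma\downarrow0$.
By (H1), $I^{\rm quad}\leq C_\phi(\gamma^2/\delta+\delta)\to0$. By Lemma
\ref{lem:flux} and $\|\nabla\rho_\gamma\|_{L^1}\leq C/\gamma$,
\[
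\limsup_{\gamma\downarrow0}I^{\rm flux}\leq CK^2\int_{\TN\times I}\phi\,\Gamma\,\dd x\,\dd t .
\]
The measures $\mu^2_{y,r}$ and $\mu^1_{x,r-}$ are carried by $[\psi(y,r),\infty)$ and
$[\psi(x,r),\infty)$. Since $\sigma_\delta'$ is nondecreasing,
\[
I^\nu\leq\int_{\TN\times I}\phi\,\Xi_\gamma\,\dd(\nu_1+\nu_2)
+\gamma\|\nabla\phi\|_\infty\,\nu_2(\TN\times I),
\]
where
\[
\Xi_\gamma(x,r)=\int\rho_\gamma(x-y)\,\sigma_\delta'\big(\psi(x,r)-\psi(y,r)\big)\,\dd y .
\]
Hypothesis (H3) gives $|\Xi_\gamma|\leq C\sqrt\gamma/\delta=C/K$, and we use this for
the singular part. The kernel defining $\Xi_\gamma$ is antisymmetric in $(x,y)$. Hence
every $F\in L^1(Q_T)$ satisfies
\[
\Big|\int_{Q_T}F\,\Xi_\gamma\Big|
\leq\frac12\int_0^T\!\!\iint\rho_\gamma(x-y)|F(x,r)-F(y,r)|\longrightarrow0 .
\]
So the absolutely continuous part of $\nu_1+\nu_2$ contributes nothing in the limit,
and
\[
\limsup_{\gamma\downarrow0}I^\nu\leq CK^{-1}\int_{\TN\times I}\phi\,\dd\nu^\perp .
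\]

\textbf{Step 3: the main terms.} Replace $\sigma_\delta$ by $|\cdot|$, $Q_\delta$ by
$Q$, and the integrand of $B_\gamma$ by $\sgn(\xi-\zeta)(g(x,\xi)-g(x,\zeta))$. By
Lemma \ref{lem:flux} and (H1), the errors are $O(\gamma+\delta)$ times a moment. Each
resulting integrand $F$ satisfies $|\partial_\zeta F|\leq C(1+|\zeta|^{p_0})$, so
\[
\big|\av F_{x,y,t}-\av F_{x,x,t}\big|
\leq C\int(1+|\zeta|^{p_0})|f_2(y,t,\zeta)-f_2(x,t,\zeta)|\,\dd\zeta .
\]
After integration against $\rho_\gamma(x-y)$ this tends to zero, by continuity of
translations in $L^1$. Thus $R_\gamma\to R^\phi$ at every $t$ and every $t-$, and
$B_\gamma(t)\to B^\phi(t)$ in $U$ for every $t$.

The moment bounds allow dominated convergence in the time integrals, and they give
$B_\gamma\to B^\phi$ in $L^2(\Omega\times(0,T);U)$. Along a sequence
$\gamma\downarrow0$, the stochastic integrals therefore converge uniformly in time,
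almost surely. Passing to the limit in \eqref{eq:double} proves the claim.
\end{proof}

\begin{thm}\label{thm:uniq}
Assume \textbf{Hypotheses (H1)--(H3)}. Every generalized solution has the form
$f(t)=\one_{u(t)>\xi}$, where almost surely $u\in C([0,T];L^p(\TN))$ for all
$p<\infty$, and its measures $q,\nu$ have no time atoms. The pair $(u,\nu)$ is
determined by $u^0$ and $(\varepsilon,h)$. If $h=0$, then
\[
\E\|u_1(t)-u_2(t)\|_{L^1}\leq\|u_1^0-u_2^0\|_{L^1}\qquad\text{for all }t\in[0,T].
\]
\end{thm}

\begin{proof}
\textbf{Step 1: removing the errors.} For each $l\in\mathbb N$ fix a finite smooth
partition of unity on $\TN$ whose supports have diameter at most $1/l$. Outside one
null set, Proposition \ref{prop:local} holds for all members $\phi$ of these
partitions and all rational $K>0$, and $\sum_\phi X^\phi=X^1$ for each partition. Fix
such an $\omega$, an interval $I$, an integer $k\geq1$ and a continuous function
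$\theta:\TN\times[0,T]\to[0,1]$.

Split $I$ into intervals $I'$ of length at most $1/l$. For each pair $(\phi,I')$ pick
$z\in\operatorname{supp}\phi\times I'$. A convex combination of the bounds for $K=k$
and $K=1/k$ gives
\[
\Delta_{I'}X^\phi\leq\theta(z)\int_{\TN\times I'}\phi\,\dd\pi_k
+(1-\theta(z))\int_{\TN\times I'}\phi\,\dd\pi_{1/k}.
\]
Summing and letting $l\to\infty$, we get
$\Delta_IX^1\leq\int\theta\,\dd\pi_k+\int(1-\theta)\,\dd\pi_{1/k}$. Now let $\theta$
tend in $L^1(\pi_1)$ to the indicator of a Lebesgue-null Borel set carrying
$\nu^\perp$. This yields
\[
\Delta_IX^1\leq Ck^{-1}\nu^\perp(\TN\times[0,T])+Ck^{-2}\int_{Q_T}\Gamma .
\]
Let $k\to\infty$, and take $I=[0,t]$ and $I=[0,t)$. Almost surely, for all $t$,
\begin{equation}\label{eq:kato}
\max\{R^1(t),R^1(t-)\}\leq\|u_1^0-u_2^0\|_{L^1}
+\int_0^t\big(B^1,h\,\dd r+\sqrt\varepsilon\,\dd W\big)_U .
\end{equation}

\textbf{Step 2: uniqueness and contraction.} We have $|B^1|_U\leq\sqrt{D_0}\,R^1$. By
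the Cauchy--Schwarz and Doob inequalities,
\[
\E\sup_{r\leq t}R^1(r)^2\leq3\|u_1^0-u_2^0\|_{L^1}^2
+3D_0(M+4)\int_0^t\E R^1(r)^2\,\dd r .
\]
If the data coincide, Gr\"onwall's lemma and \eqref{eq:kato} give
$R^1(t)=R^1(t-)=0$ for all $t$. Applied to two copies of one solution, this shows that
$\mu_{x,t}$ and $\mu_{x,t-}$ are Dirac masses, say at $u(x,t)$ and $u(x,t-)$. Applied
to two solutions, it gives $u_1=u_2$. Then \eqref{eq:gen} with $\varphi=\phi(x)$ gives
$\nu_1=\nu_2$. For $h=0$, taking expectations in \eqref{eq:kato} proves the
contraction.

\textbf{Step 3: continuity.} Take $\varphi=\phi(x)$ in \eqref{eq:jump} and use Lemma
\ref{lem:atom}. This gives $u(t)=u(t-)$. Hence $\partial_\xi q_t=0$, and $q_t=0$
because $q_t$ is finite. In particular $f$ is weak-$*$ continuous. We conclude with the
following standard fact:
\begin{equation}\label{eq:strong}
\begin{gathered}
\text{if }\one_{v_n>\xi}\overset{*}{\rightharpoonup}\one_{v>\xi}
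\text{ and $(v_n)$ is bounded in every $L^p$, $p<\infty$,}\\
\text{then $v_n\to v$ in every $L^p$, $p<\infty$.}
\end{gathered}
\end{equation}
Indeed, for indicator functions $|f_n-f|=f_n+f-2f_nf$ is affine in $f_n$, and the
moments control large $|\xi|$.
\end{proof}

Theorems \ref{thm:ex} and \ref{thm:uniq} prove Theorem \ref{thm:A}.

\begin{rem}
Hypothesis (H3) was used only to bound $\Xi_\gamma$ against $\nu^\perp$. So for an
arbitrary continuous obstacle there is at most one kinetic solution whose reflection
measure is absolutely continuous.
\end{rem}

\section{Non-uniqueness of kinetic solutions below the exponent \texorpdfstring{$\frac12$}{1/2}}
\label{sec:non}

This section is deterministic and its notation is local. We work on $\R$ and fix
$\alpha\in(0,\frac12)$. Points $z=(x,t)$ carry the norm $|x|+|t|$. Inequalities for
solutions are meant for every $t$ and almost every $x$.

\subsection{Kicked solutions and cells}

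Let $P_t$ be the entropy semigroup of $\partial_tu+\partial_x(u^2/2)=0$ on
$L^\infty(\R)$. We use comparison, conservation of mass and local $L^1$-contraction on
cones, together with the following classical facts \cite{Daf}.
\begin{enumerate}[label=(B\arabic*)]
\item For a.e.\ $x$ one has $P_tw(x)=(x-y)/t$, where $y$ minimizes
\[
F(y)=\int_0^yw+\frac{(x-y)^2}{2t}.
\]
The minimizers are nondecreasing in $x$, and $\partial_xP_tw\leq1/t$.
\item If $w$ is nondecreasing and Lipschitz, so is $P_tw$, with no larger Lipschitz
constant. The solution is constant along the lines $y+tw(y)$, whose mutual distances
do not decrease.
\item Suppose that, for all $x$ in an interval, the minimizers lie in an interval $Y$
on which $w$ is nondecreasing. Then $P_tw$ is nondecreasing on the first interval and
is determined there by $w|_Y$. Indeed, it is the derivative of the convex function
$x\mapsto\min_YF$.
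\end{enumerate}

A \emph{kick} is a segment $\mathsf K=I\times\{t\}$, with $I$ a compact interval,
together with a height $c>0$. Its mass is $c|I|$. A \emph{schedule} is a locally finite
family of disjoint kicks with bounded heights and finitely many distinct times. Given a
schedule, an initial datum and $s\geq1$, let $u^s$ evolve by $P_t$ between kick times
and jump by $sc\one_I$ at each kick. We take $u^s$ right-continuous in time. By
comparison, $u^s\geq u^1$.

Fix a small absolute constant $\eta>0$. Its size is dictated by Lemma \ref{lem:layer},
where $C$ denotes absolute constants. Put
\[
H=\frac{40}\eta,\qquad V=2H,\qquad\tau=\frac1{200H^2},
\qquad\text{so that}\quad V\tau=\frac1{100H}.
\]
For an integer $J\geq V$ define
\[
\lambda=\frac H{10J},\qquad\vartheta=\frac\tau{J+1},\qquad\ell=\lambda\vartheta,\qquad
r=\frac\eta{1100J^3},\qquad L=10V^2\Big(\frac{4V}{\vartheta\ell}\Big)^\alpha .
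\]
The numbers $\lambda,\vartheta,\ell$ are the ratios of velocities, times and lengths
between successive generations. Since $\lambda\ell^{-\alpha}$ is of order
$J^{2\alpha-1}$, we can fix $J$ so large that
\begin{equation}\label{eq:J}
\lambda\,(2V/\ell)^\alpha\leq\frac1{5V}.
\end{equation}
This is the only use of $\alpha<\frac12$. From now on $s$ ranges over $[1,1+r]$.

Set $\mathcal T_0=\{\tau/2\}$ and
$\mathcal T_{n+1}=\vartheta(\{1,\dots,J\}+\mathcal T_n)$. These finite sets lie in
$[\vartheta/2,\tau-\vartheta/2]$. A \emph{profile} is a nondecreasing $2$-Lipschitz
function $g$ with $g(0)=0$ and $|g|\leq1$.

\begin{defn}\label{def:cell}
An \emph{$n$-cell} with profile $g$ and mass $m$ is a finite schedule of total mass
$m$, contained in $[-\eta,\eta]\times\mathcal T_n$, such that the solutions $u^s$ with
initial datum $g$ have the following properties on $\R\times[0,\tau]$.
\begin{enumerate}[label=(C\arabic*)]
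\item $u^s\leq V$, and $u^s(t)=P_tg$ outside $[-\eta,\eta]$.
\item There is $p\in[-\eta,\eta]$ such that $u^s(\tau)$ is nondecreasing and
independent of $s$ on $(-\infty,p)$, and $u^1(\tau)\geq H/2$ on $(p,p+1/H)$.
\item Each kick $\mathsf K$ has a label $\xi_{\mathsf K}\leq V$ such that
\[
u^s\leq\xi_{\mathsf K}+2V\lambda^n\ \text{ on }\mathsf K,\qquad
u^1\geq\xi_{\mathsf K}-L\dist(\cdot,\mathsf K)^\alpha\ \text{ on }\R\times[0,\tau].
\]
\end{enumerate}
\end{defn}

Property (C3) will provide the obstacle. Property (C2) says that the left edge of a
cell emits a rarefaction wave which does not depend on $s$. Later cells are placed
inside such waves.

\begin{prop}\label{prop:cell}
For every $n\geq0$, every profile $g$ and every $m\in[8,24]$, there is an $n$-cell with
profile $g$ and mass $m$.
\end{prop}

An $(n+1)$-cell will be made of $J$ rescaled layers of $n$-cells. We first study one
layer.

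\subsection{One layer of cells}

Let $b$ be bounded, nondecreasing and $\eta$-Lipschitz, and let $(x_i)_{i\geq0}$
satisfy $1\leq x_{i+1}-x_i\leq2$. We call a family $(w^s)$ of bounded functions
\emph{aligned} with $(b,(x_i))$ if:
\begin{enumerate}[label=(A\arabic*)]
\item $w^s\leq b+2$ on $\R$, and $w^s\geq b-2$ on $[x_0-\frac14,\infty)$;
\item on $(-\infty,x_0+\frac14]$ and on each $[x_i-\frac14,x_i+\frac14]$, the function
$w^s$ is nondecreasing, $2$-Lipschitz and independent of $s$.
\end{enumerate}
For such a family put
\[
v_i=w^1(x_i),\qquad m_i=\int_{x_i}^{x_{i+1}}(b+10-w^1)\,\dd x\in[8,24].
\]
Let $g_i$ be the profile equal to $w^1(x_i+\cdot)-v_i$ on $[-\frac14,\frac14]$ and
constant on either side. A \emph{layer} is formed by choosing for each $i$ an $n$-cell
with profile $g_i$ and mass $m_i$, and moving it by the Galilean map
$(x,t)\mapsto(x_i+v_it+x,t)$. The corresponding \emph{moved cell solution} is the
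solution of Definition \ref{def:cell}, transported by this map and increased by $v_i$.
Finally, put
\[
\bar b(t)=P_t(b+10),\qquad\gamma_i(t)=x_i+t(b(x_i)+10).
\]

\begin{lem}\label{lem:layer}
Let $(w^s)$ be aligned with $(b,(x_i))$, and suppose that
\begin{equation}\label{eq:excess}
\Big|\int_{x_i}^{x_{i+1}}(w^s-w^1)\,\dd x\Big|\leq\eta\qquad\text{for all }i,s.
\end{equation}
Let $u^s$ be the solution with datum $w^s$ whose schedule is a layer. Then:
\begin{enumerate}[label=(\roman*)]
\item on $\Sigma_i=\{0\leq t\leq\tau,\ |x-\gamma_i(t)|\leq\frac15\}$, the function $u^s$
equals the $i$th moved cell solution;
\item $u^s\leq\sup b+2+V$ for $0\leq t\leq1$;
\item $(u^s(1))$ satisfies (A1) and (A2) with $\bar b(1)$ and $(\gamma_i(1))$ in place
of $b$ and $(x_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Step 1: the cells do not interact before time $\tau$.} Let $0<t\leq\tau$ and
write $x=\bar y+t(b(\bar y)+10)$. The function in (B1) for $P_tw^s(x)$ has derivative
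\[
F'(y)=w^s(y)-b(\bar y)-10+(y-\bar y)/t .
\]
By (A1) this is negative for $y<\bar y+7t$. If $\bar y\geq x_0-\frac14$, it is positive
for $y>\bar y+12t$. Therefore
\begin{equation}\label{eq:free}
P_tw^s-\bar b(t)\leq-7\ \text{ on }\R,\qquad
P_tw^s-\bar b(t)\geq-12\ \text{ on }[\gamma_0(t)-\tfrac14,\infty).
\end{equation}
For $(x,t)\in\Sigma_i$, every minimizer satisfies
$|y-x_i|\leq\frac15+12\tau<\frac14$. It is then a local minimizer, and by convexity a
global one, for the datum $v_i+g_i(\cdot-x_i)$. So $P_tw^s$ agrees on $\Sigma_i$ with
the free evolution of that datum. By (B1), (B3) and (A2), the function $P_\tau w^s$ is
also nondecreasing and independent of $s$ on $(-\infty,\gamma_0(\tau)+\frac15]$.

By (C1) and $12\tau\leq\eta$, the $i$th moved cell solution differs from the free
evolution only where $|x-\gamma_i(t)|\leq2\eta$. Define a function by the moved cell
solutions on the strips $\Sigma_i$ and by $P_tw^s$ elsewhere. Being an entropy solution
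is a local property, so this function is $u^s$. This proves (i). Assertion (ii) follows
from (C1) and the maximum principle.

\textbf{Step 2: the potential at time $\tau$.} Let $D$ be a primitive of
$u^s(\tau)-\bar b(\tau)$. Put $a_i=\gamma_i(\tau)-2\eta$ and $Z_i=[a_i,a_i+4\eta]$. The
difference $u^s(\tau)-P_\tau w^s$ is nonnegative, is supported in $\bigcup_iZ_i$, and
has integral $sm_i$ on $Z_i$. By \eqref{eq:free},
\begin{equation}\label{eq:Dprime}
D'\leq-7\ \text{ outside }\textstyle\bigcup_iZ_i,\qquad
D'\geq-12\ \text{ on }[a_0,\infty).
\end{equation}
The flux of $P_tw^s-\bar b$ across the characteristic $\gamma_i$ is
$\frac12(P_tw^s-\bar b)^2\leq72$. Conservation of mass, \eqref{eq:excess} and the
choice of $m_i$ therefore give
\[
D(a_{i+1})-D(a_i)=\int_{x_i}^{x_{i+1}}(w^s-b-10)\,\dd x+sm_i+O(\eta+\tau)=O(\eta),
\]
because $r,\tau\leq\eta$. By \eqref{eq:Dprime}, we have $D\geq D(a_i)-48\eta$ on $Z_i$,
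$D\geq D(a_{i+1})$ between $Z_i$ and $Z_{i+1}$, and $D\geq D(a_0)$ to the left of $a_0$.
Since $a_{i+1}-a_i\geq1$, it follows that
\begin{equation}\label{eq:Dlow}
D(y)\geq D(a_i)-C\eta(1+|y-a_i|)\qquad\text{for all }y\in\R,\ i\geq0 .
\end{equation}

\textbf{Step 3: proof of (A1).} There are no kicks in $[\tau,1]$. Write
$x=\bar y+(1-\tau)\bar b(\bar y,\tau)$. Up to a constant, the function in (B1) for
$P_{1-\tau}u^s(\tau)$ at $x$ is $F=D+\Theta$, where $\Theta(\bar y)=0$ and
\[
\Theta'(y)=\bar b(y,\tau)-\bar b(\bar y,\tau)+\frac{y-\bar y}{1-\tau},\qquad
1\leq\frac{\Theta'(y)}{y-\bar y}\leq2 .
\]
For a minimizer $y$ we have $u^s(x,1)-\bar b(x,1)=(\bar y-y)/(1-\tau)$.

If $\bar y<\gamma_0(\tau)-\frac14$, then $F'<0$ on $(-\infty,\bar y)$. So $y\geq\bar y$
and $u^s(x,1)\leq\bar b(x,1)$. Otherwise choose $i$ with $\gamma_i(\tau)$ nearest to
$\bar y$, so that $|\bar y-\gamma_i(\tau)|\leq1+\tau$. From $F(y)\leq F(a_i)$ and
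\eqref{eq:Dlow} we get
\[
\tfrac12(y-\bar y)^2\leq(a_i-\bar y)^2+C\eta(1+|y-a_i|).
\]
For small $\eta$ this implies
\begin{equation}\label{eq:min}
|y-\bar y|\leq\sqrt2\,|\bar y-\gamma_i(\tau)|+C\sqrt\eta\leq\tfrac32 .
\end{equation}
Hence $|u^s(x,1)-\bar b(x,1)|\leq2$. By (B2), this second case includes all
$x\geq\gamma_0(1)-\frac14$.

\textbf{Step 4: proof of (A2).} Let $|x-\gamma_i(1)|\leq\frac14$. Then
$|\bar y-\gamma_i(\tau)|\leq\frac14$, and \eqref{eq:min} gives
$|y-\gamma_i(\tau)|\leq\frac34$. So $y\notin Z_{i'}$ for $i'\neq i$. Outside
$\bigcup_{i'}Z_{i'}$ and within distance $2$ of $\bar y$, we have $F'\leq-7+4<0$, so
there is no minimizer there. Hence $y\in Z_i$.

Let $p_i\in Z_i$ be the moved point $p$ of (C2). On $Z_i$ we have $|\Theta'|\leq1$, and
so $F'\geq-13$. On $Z_i\cap(p_i,p_i+1/H)$ we also have $u^s(\tau)\geq v_i+H/2$ and
$\bar b(\tau)\leq v_i+13$, and so $F'\geq H/2-14\geq H/4$. Since
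$13\cdot4\eta<\frac14$, it follows that $F>F(p_i)$ on the part of $Z_i$ to the right of
$p_i$. Thus all minimizers lie in $[a_i,p_i]$.

By (i) and (C2), $u^s(\tau)$ is nondecreasing and independent of $s$ on this interval.
By (B3), the same holds for $u^s(1)$ on $|x-\gamma_i(1)|\leq\frac14$. For
$x\leq\gamma_0(1)+\frac14$, monotonicity of the minimizers puts them in $(-\infty,p_0]$.
There $u^s(\tau)$ is nondecreasing and independent of $s$, by Step 1 and (C2), so (B3)
applies again. The Lipschitz bound follows from $\partial_xu^s(1)\leq1/(1-\tau)\leq2$.
\end{proof}

\subsection{Construction of the cells}

\begin{proof}[Proof of Proposition \ref{prop:cell}]
For $n=0$, take the single kick $[0,m/H]\times\{\tau/2\}$, with height $H$ and label
$-1$. Then $-1\leq u^s\leq V$, which gives (C3). Property (C1) follows from finite speed
of propagation.

For (C2), note that on $x<m/H-V\tau$ the solution is unchanged if the kick is extended
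to $[0,\infty)$. The state after that kick is nondecreasing, with a jump from $0$ to
$sH$ at the origin. At time $\tau$ the solution equals $P_\tau g$ for $x<0$, equals
$2x/\tau$ for $0<x<sH\tau/2$, and is at least $H$ further to the right. So (C2) holds
with $p=H\tau/2$.

Now assume the proposition for $n$, and fix $g$ and $m$.

\textbf{Step 1: stacking $J$ layers.} The change of scale
$\hat u(x,t)=\lambda^{-1}u(\ell x,\vartheta t)$ preserves the equation. It turns
$[0,\tau]$ into $[0,J+1]$, and $g$ into a $2\vartheta$-Lipschitz function $\hat g$ with
$|\hat g|\leq1/\lambda\leq J$. Define
\[
b_1=P_1\hat g,\quad x_{i,1}=i,\qquad
b_{j+1}=P_1(b_j+10),\quad x_{i,j+1}=x_{i,j}+b_j(x_{i,j})+10 .
\]
For $j\leq J+1$ the function $b_j$ is nondecreasing and $2\vartheta$-Lipschitz, and
$|b_j-10(j-1)|\leq1/\lambda$. Since $b_j(x_{i,j})=b_1(i)+10(j-1)$, we also have
\[
1\leq x_{i+1,j}-x_{i,j}\leq1+2\vartheta J\leq2 .
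\]
Use no kicks in $[0,1]$. Then $\hat u^s(1)=b_1$ is aligned with $(b_1,(x_{i,1}))$. For
$j=1,\dots,J$ in turn, insert a layer of $n$-cells starting at time $j$ and apply Lemma
\ref{lem:layer} on $[j,j+1]$. This preserves alignment and gives
\begin{equation}\label{eq:speed}
-1/\lambda\leq\hat u^s\leq1/\lambda+10J+2+V\leq20J=V/\lambda .
\end{equation}
It remains to check \eqref{eq:excess} at time $j$, where we may use \eqref{eq:speed} up
to that time. The backward cone of $[x_{i,j},x_{i+1,j}]$ with speed $20J$ has width at
most $2+40J^2$. It meets at most $44J^2$ cells of each earlier layer. Local
$L^1$-contraction then bounds the integral in \eqref{eq:excess} by
$r\cdot24\cdot44J^3\leq\eta$.

\textbf{Step 2: labels.} Return to the original scale, and let $\tilde u^s$ denote the
solutions for this infinite schedule. Then $-1\leq\tilde u^s\leq V$. If a kick has label
$\xi$ in an $n$-cell moved with velocity $v$, give it the new label
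$\xi_{\mathsf K}=\lambda(v+\xi)$. As in \eqref{eq:speed}, $\xi_{\mathsf K}\leq V$. By
Lemma \ref{lem:layer}(i), $\tilde u^s\leq\xi_{\mathsf K}+2V\lambda^{n+1}$ on
$\mathsf K$. We claim that
\begin{equation}\label{eq:holder}
\tilde u^1(z)\geq\xi_{\mathsf K}-\frac L{5V}\dist(z,\mathsf K)^\alpha,
\qquad z\in\R\times[0,\tau].
\end{equation}
Since $|v|\leq V/\lambda$, the affine map from the original coordinates to those of the
$n$-cell is $(2V/\ell)$-Lipschitz. If $z$ lies in the strip of that cell, (C3) gives
\[
\tilde u^1(z)\geq\xi_{\mathsf K}-\lambda L(2V/\ell)^\alpha\dist(z,\mathsf K)^\alpha,
\]
and \eqref{eq:J} yields \eqref{eq:holder}. Otherwise $z$ is at distance at least
$\vartheta/2$ from the kick in the coordinates of the cell. Hence
$\dist(z,\mathsf K)\geq\vartheta\ell/(4V)$. By the choice of $L$, the right side of
\eqref{eq:holder} is then at most $V-2V\leq-1$, and the claim follows.

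\textbf{Step 3: truncation.} Keep only the parts of the kicks lying in the half-plane
\[
\Pi=\{x+2Vt\leq X\}.
\]
The retained mass depends continuously on $X$ and ranges from $0$ to $\infty$. Choose $X$
so that it equals $m$, and let $u^s$ denote the solutions for the resulting finite
schedule. By comparison and finite speed of propagation,
\[
-1\leq u^s\leq\tilde u^s,\qquad u^s=\tilde u^s\ \text{ on }\Pi .
\]
The $J$ cells with index $i$ have total mass in
$[8,24]\,J\lambda\ell=[0.8H\ell,\,2.4H\ell]$. Their kicks satisfy
$|x-i\ell|\leq2V\tau$. Counting the indices whose cells are contained in $\Pi$, and
those whose cells meet $\Pi$, we obtain
\[
0.8H(X-4V\tau)\leq m\leq2.4H(X+3V\tau).
\]
Hence $3/H\leq X\leq31/H$. The kicks and their domain of influence therefore lie over
$[-3V\tau,X+V\tau]\subset[-\eta,\eta]$. This proves (C1).

Take $p=\ell x_{0,J+1}$. Then $|p|\leq V\tau$, so
$(-\infty,p+1/H)\times\{\tau\}\subset\Pi$. Alignment at time $J+1$ shows that
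$u^s(\tau)$ is nondecreasing and independent of $s$ to the left of $p$. It also gives
$u^1(\tau)\geq H-1-2\lambda\geq H/2$ on $(p,p+1/H)$. This proves (C2).

The upper bound in (C3) follows from $u^s\leq\tilde u^s$. On $\Pi$, the lower bound
follows from \eqref{eq:holder}. Let $z=(x,t)\notin\Pi$, let $z'$ be a point of a retained
kick $\mathsf K$, and put $d=|z-z'|$. Then $e:=x+2Vt-X\in(0,2Vd]$. Set
$t_1=(t-e/V)^+$ and consider the segment
\[
\{(y,t_1):|y-x|\leq V(t-t_1)\}.
\]
It lies in $\Pi$ or at time $0$, so $u^1=\tilde u^1$ on it. Its points are within
$d+e+e/V\leq5Vd$ of $z'$. By \eqref{eq:holder}, $u^1\geq\xi_{\mathsf K}-Ld^\alpha$ on the
segment. Since kicks are nonnegative, comparison in the backward cone carries this bound
to $z$. This proves (C3) and completes the induction.
\end{proof}

\subsection{Proof of non-uniqueness for the obstacle problem}

\begin{proof}[Proof of Theorem \ref{thm:B}]
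Take an $n$-cell with profile $0$ and mass $8$. Let $u_n^s$ be its solutions, and let
$\nu_n$ be the sum of the measures $c\one_I\,\dd x\otimes\delta_t$ over its kicks. Then
$0\leq u_n^s\leq V$, and $u_n^s$ vanishes for $|x|>\eta$ and for $t<\vartheta/2$. Define
\[
\psi_n(z)=\max_{\mathsf K}\big(\xi_{\mathsf K}-L\dist(z,\mathsf K)^\alpha\big)^+ .
\]
These functions have $\alpha$-H\"older seminorm at most $L$, and
$0\leq\psi_n\leq u_n^1\leq u_n^s$ by (C3). All these objects are supported in
$|x|\leq\eta$, so we may regard them as defined on $\mathbb T\times[0,\tau]$. Along a
subsequence, chosen independently of $s$, we have $\psi_n\to\psi$ uniformly and
$\nu_n\to\nu$ weakly. Here $\psi\in C^\alpha$, $\psi(\cdot,0)=0$, and $\nu$ has mass $8$
and is carried by $\vartheta/2\leq t\leq\tau-\vartheta/2$.

Fix $s$. The kinetic formulation \cite{LPT}, applied between kick times, shows that
$f_n=\one_{u_n^s>\xi}$ satisfies
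\[
\partial_tf_n+\xi\,\partial_xf_n=\partial_\xi q_n+\varsigma_n,\qquad
\varsigma_n(\varphi)=\sum_{\mathsf K=I\times\{t\}}\int_I
\int_{u_n^s(x,t-)}^{u_n^s(x,t)}\varphi(x,t,\xi)\,\dd\xi\,\dd x .
\]
The measure $q_n\geq0$ is supported in $0\leq\xi\leq V$. Testing with $\xi$ shows that
its mass is at most $8sV$. On each kick, (C3) and the continuity of $\psi_n$ give
\[
\psi_n(\cdot,t)\leq u_n^s(t-)\leq u_n^s(t)\leq\psi_n(\cdot,t)+2V\lambda^n .
\]
Consequently, for every test function $\varphi$,
\[
\varsigma_n(\varphi)=s\int\varphi(x,t,\psi_n)\,\dd\nu_n+O(\lambda^n)
\longrightarrow s\int\varphi(x,t,\psi)\,\dd\nu .
\]
The functions $u_n^s$ are uniformly bounded, and for each $C^2$ entropy their entropy
productions are bounded as measures. By Murat's lemma these productions are precompact in
$H^{-1}_{\rm loc}$. Since the flux is strictly convex, Tartar's theorem \cite{Tar,Daf}
makes $(u_n^s)_n$ precompact in $L^1$. Along a further subsequence, $u_n^s\to u^s$ in
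$L^1$ and $q_n\to q$ weakly.

The limit satisfies $u^s\geq\psi$, vanishes for $t<\vartheta/2$, and solves
\eqref{eq:kin} with $\Phi=0$ and reflection measure $s\nu$. So $(u^s,s\nu)$ is a kinetic
solution. The solutions are distinct, because $\int u^s(t)\,\dd x=8s$ for
$t>\tau-\vartheta/2$.

This proves the theorem for $N=1$ and $T=\tau$. For general $T$, rescale $u$ to
$c\,u(x,ct)$ with $c=\tau/T$, and rescale $\psi$ in the same way. For general $N$, take
all objects independent of $x_2,\dots,x_N$.
\end{proof}

\section{Large deviation principle for the obstacle problem}\label{sec:ldp}

Assume (H1)--(H3), fix $p<\infty$, and put $\mathcal E=C([0,T];L^p(\TN))$. By Theorem
\ref{thm:A}, $u^\varepsilon=\mathcal G^\varepsilon(W)$ for a measurable map
$\mathcal G^\varepsilon$ with values in $\mathcal E$. For $h\in\mathcal A_M$ set
\[
u^{\varepsilon,h}=\mathcal G^\varepsilon\Big(W+\varepsilon^{-1/2}\int_0^\cdot h\,\dd t\Big).
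\]
By Girsanov's theorem, this process and its associated measures form a generalized
solution with parameters $(\varepsilon,h)$. Its moments remain finite under the change of
measure, because the density and its inverse have moments of all orders.

For $h\in L^2(0,T;U)$, let $u^h$ be the deterministic generalized solution with
parameters $(0,h)$. It solves the skeleton equation
\[
\partial_tu^h+\Div A(u^h)=\Phi(u^h)h+\nu^h,\qquad u^h\geq\psi,\qquad u^h(0)=u^0 .
\]
It is unique by Theorem \ref{thm:uniq}, and its existence is proved below. The rate
function is
\begin{equation}\label{eq:rate}
\mathcal I(v)=\inf\Big\{\frac12\int_0^T|h|_U^2\,\dd t:\ u^h=v\Big\},\qquad
\inf\emptyset=\infty .
\end{equation}
By the criterion of \cite{MSZ} (see also \cite[Theorem 5.3]{LZ}), Theorem \ref{thm:C}
holds provided that, for every $M$:
\begin{enumerate}[label=(\roman*)]
\item if $\varepsilon_n\to0$ and $h_n\in\mathcal A_M$, then
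$\|u^{\varepsilon_n,h_n}-u^{h_n}\|_{\mathcal E}\to0$ in probability;
\item the map $h\mapsto u^h$ is continuous from $S_M$ to $\mathcal E$.
\end{enumerate}

\subsection{Uniform estimates and a stability lemma}

For even $k\geq4$ write
\[
\mathcal N_k(u,q,\nu)=\sup_t\|u(t)\|_{L^k}^k+\int(1+\xi^2)\,\dd q+\nu(\TN\times[0,T]).
\]

\begin{lem}\label{lem:apriori}
Every generalized solution with datum $u^0$, $\varepsilon\in[0,1]$ and
$h\in\mathcal A_M$ satisfies $\E\mathcal N_k\leq C_{k,M}$.
\end{lem}

\begin{proof}
As in \cite[Lemma 4.3]{LZ}, we centre the entropy at $M_\psi=1+\|\psi\|_\infty$. Let
\[
\Lambda(\xi)=(\xi-M_\psi)^2+(\xi-M_\psi)^k,\qquad Y(t)=1+\int\Lambda(u(t))\,\dd x .
\]
Then $\Lambda'(\psi)\leq-2$ and $\Lambda''\geq c(1+\xi^2)$. Test \eqref{eq:gen} with
bounded nondecreasing truncations of $\Lambda'$. Monotone and dominated convergence give
\[
Y(t)+\int_{\TN\times[0,t]\times\R}\Lambda''\,\dd q+2\nu(\TN\times[0,t])
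\leq Y(0)+C\int_0^t(1+|h|_U)Y\,\dd r+\mathcal M(t),
\]
where $\mathcal M$ is a martingale with quadratic variation at most
$C\int_0^tY^2\,\dd r$. Square this inequality and apply the Cauchy--Schwarz, Doob and
Gr\"onwall inequalities. This is legitimate because $\E\sup_tY^2<\infty$ by definition.
\end{proof}

Fix a countable set $\mathcal D\subset C_c^1(\TN\times\R)$ such that every element of
$C_c^1$ is a $C^1$ limit of elements of $\mathcal D$ with a common compact support.

\begin{lem}\label{lem:stab}
Let $h_n\to h$ in $S_M$. Let $u_n\in C([0,T];L^1)$ be deterministic functions with
$u_n\geq\psi$, and let $q_n,\nu_n\geq0$ be measures with
$\sup_n\mathcal N_k(u_n,q_n,\nu_n)<\infty$ for every $k$. Suppose that, for each
$\varphi\in\mathcal D$, the function $f_n=\one_{u_n>\xi}$ satisfies \eqref{eq:gen} with
parameters $(0,h_n)$, up to an error tending to zero uniformly in $t$. Then $u^h$ exists
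and $u_n\to u^h$ in $\mathcal E$.
\end{lem}

\begin{proof}
By uniqueness of $u^h$, it suffices to argue along a subsequence. We may assume that
$q_n\to q$ and $\nu_n\to\nu$ narrowly. For $\varphi\in\mathcal D$, the functions
$\langle f_n(\cdot),\varphi\rangle$ have uniformly bounded variation, up to the vanishing
errors. By Helly's theorem and a diagonal argument,
$f_n(t)\overset*\rightharpoonup f(t)$ for every $t$. The moment bounds show that $f(t)$
is a kinetic function with bounded moments, and that $\mu^n_t\to\mu_t$ narrowly. Also
$f(t)\geq\one_{\psi(\cdot,t)>\xi}$.

The function $g\varphi$ is continuous and compactly supported, with values in $U$. Hence
$\mu_t^n(g\varphi)\to\mu_t(g\varphi)$ in $U$ for each $t$, and by dominated convergence
strongly in $L^2(0,T;U)$. So the control term converges, although $h_n$ converges only
weakly. It follows that $f$ satisfies \eqref{eq:gen} with parameters $(0,h)$ at $t=T$ and
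at every $t$ which is not a time atom of $q$ or $\nu$. At the remaining countably many
times, replace $f$ by its right limit along the former times. This limit exists because
the right side of \eqref{eq:gen} is c\`adl\`ag.

We have obtained a generalized solution. By Theorem \ref{thm:uniq},
$f(t)=\one_{u^h(t)>\xi}$ with $u^h\in\mathcal E$, and $q,\nu$ have no time atoms.

Now let $t_n\to t$ in $[0,T]$. As there are no time atoms, the right side of the equation
for $f_n$ at $t_n$ converges to that for $f$ at $t$. So
$f_n(t_n)\overset*\rightharpoonup f(t)$, and \eqref{eq:strong} gives
$u_n(t_n)\to u^h(t)$ in $L^p$. Since $u^h$ is continuous, the convergence is uniform in
time.
\end{proof}

\subsection{Proof of large deviations for the obstacle problem}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $h_n\in\mathcal A_M$ and $\sum_n\varepsilon_n<\infty$. Put
$u_n=u^{\varepsilon_n,h_n}$, with associated measures $q_n,\nu_n$. We first prove the
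following claim.

\smallskip
\emph{If events $E_n$ satisfy $\mathbb P(E_n)\geq c>0$, then there are an outcome
$\omega$, a control $h\in S_M$ and a subsequence along which $\omega\in E_n$,
$h_n(\omega)\to h$ in $S_M$, and $u_n(\omega)\to u^h$ in $\mathcal E$.}
\smallskip

For $\varphi\in\mathcal D$, let $e_n^\varphi$ be the sum of the stochastic integral and
the It\^o correction in \eqref{eq:gen}. Then
$\E\sup_t|e_n^\varphi|^2\leq C_\varphi\varepsilon_n$. So almost surely
$e_n^\varphi\to0$ uniformly, for all $\varphi\in\mathcal D$. By Lemma \ref{lem:apriori}
and Markov's inequality, there are constants $R_k$ such that the events
\[
E_n'=\{\mathcal N_k(u_n,q_n,\nu_n)\leq R_k\text{ for all even }k\geq4\}
\]
have probability at least $1-c/2$. Then
$\mathbb P(\limsup_n(E_n\cap E_n'))\geq c/2$. Choose $\omega$ in this set and outside the
null sets above. Pass to a subsequence along which $\omega\in E_n\cap E_n'$ and
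$h_n(\omega)$ converges in the compact set $S_M$. Lemma \ref{lem:stab} now proves the
claim.

Taking $E_n=\Omega$ and a fixed deterministic control $h_n=h$, we see that $u^h$ exists.
Lemmas \ref{lem:apriori} and \ref{lem:stab}, applied to skeleton solutions, then give
(ii).

Suppose that (i) fails. After passing to a subsequence, we have
$\sum_n\varepsilon_n<\infty$, and for some $c>0$ the events
$E_n=\{\|u_n-u^{h_n}\|_{\mathcal E}>c\}$ have probability at least $c$. The claim gives
$\omega$ and a subsequence with $\omega\in E_n$ and $u_n(\omega)\to u^h$. By (ii), also
$u^{h_n(\omega)}\to u^h$. This contradicts $\omega\in E_n$, so (i) holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACCM} F.~Ancona, L.~Caravenna, A.~J.~Cliffe and E.~Marconi,
On the regularity of continuous solutions to multidimensional scalar conservation laws
with bounded source, arXiv:2509.00977.

\bibitem{Bar} L.~Barth\'elemy,
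Probl\`eme d'obstacle pour une \'equation quasi-lin\'eaire du premier ordre,
\emph{Ann. Fac. Sci. Toulouse Math.} (5) 9 (1988), 137--159.

\bibitem{BK} J.~Bec and K.~Khanin,
Burgers turbulence, \emph{Phys. Rep.} 447 (2007), 1--66.

\bibitem{BTV} I.~H.~Biswas, Y.~Tahraoui and G.~Vallet,
Obstacle problem for a stochastic conservation law and Lewy--Stampacchia inequality,
\emph{J. Math. Anal. Appl.} 527 (2023).

\bibitem{BD} A.~Budhiraja and P.~Dupuis,
A variational representation for positive functionals of infinite dimensional Brownian
motion, \emph{Probab. Math. Statist.} 20 (2000), 39--61.

\bibitem{CET} P.~Constantin, W.~E and E.~S.~Titi,
Onsager's conjecture on the energy conservation for solutions of Euler's equation,
\emph{Comm. Math. Phys.} 165 (1994), 207--209.

\bibitem{Daf} C.~M.~Dafermos,
\emph{Hyperbolic Conservation Laws in Continuum Physics}, 4th ed., Springer, 2016.

\bibitem{DV} A.~Debussche and J.~Vovelle,
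Scalar conservation laws with stochastic forcing,
\emph{J. Funct. Anal.} 259 (2010), 1014--1042.

\bibitem{DWZZ} Z.~Dong, J.-L.~Wu, R.~Zhang and T.~Zhang,
Large deviation principles for first-order scalar conservation laws with stochastic
forcing, \emph{Ann. Appl. Probab.} 30 (2020), 324--367.

\bibitem{DoV} S.~Dotti and J.~Vovelle,
Convergence of approximations to stochastic scalar conservation laws,
\emph{Arch. Ration. Mech. Anal.} 230 (2018), 539--591.

\bibitem{DL} K.~Du and R.~Liu,
Well-posedness of the obstacle problem for stochastic nonlinear diffusion equations:
an entropy formulation, arXiv:2404.02547.

\bibitem{Levi} L.~L\'evi,
Obstacle problems for scalar conservation laws,
\emph{ESAIM Math. Model. Numer. Anal.} 35 (2001), 575--593.

\bibitem{LPT} P.-L.~Lions, B.~Perthame and E.~Tadmor,
A kinetic formulation of multidimensional scalar conservation laws and related
equations, \emph{J. Amer. Math. Soc.} 7 (1994), 169--191.

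\bibitem{LZDK} R.~Liu and R.~Zhang,
Well-posedness of the obstacle problem for generalized Dean--Kawasaki equation,
arXiv:2605.15501.

\bibitem{LZ} R.~Liu and R.~Zhang,
Well-posedness and large deviations for the obstacle problem of first-order stochastic
conservation laws, arXiv:2607.28238.

\bibitem{MSZ} A.~Matoussi, W.~Sabbagh and T.~Zhang,
Large deviation principles of obstacle problems for quasilinear stochastic PDEs,
\emph{Appl. Math. Optim.} 83 (2021), 849--879.

\bibitem{Tar} L.~Tartar,
Compensated compactness and applications to partial differential equations, in
\emph{Nonlinear Analysis and Mechanics: Heriot--Watt Symposium IV}, Pitman, 1979,
136--212.

\end{thebibliography}
\end{document}
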